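\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title[The bi-orderings of $BF$]{Describing the bi-orderings of the pure braided Thompson's group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all the bi-orders of the pure braided Thompson's group $BF$ in terms of bi-orders of the pure braid groups. The description holds for a large class of extensions $K\rtimes F$, which turn out to be bi-orderable as soon as $K$ is. We also show that $BF$ has a bi-order decidable in polynomial time, and a finite subset which is positive for some bi-order but for no computable one.
\end{abstract}

\maketitle

\section*{Introduction}

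Pure braid groups and Thompson's group $F$ are two of the standard examples of bi-orderable groups. The pure braid group $P_n$ is usually ordered by combing braids and applying the Magnus expansion \cite{KR}. The group $F$ is ordered by looking at slopes, and here much more is known. Dlab \cite{Dlab} showed that the commutator subgroup $F'$ has just four bi-orders, and Navas and Rivas \cite{NR} found all the bi-orders of $F$, which form four Cantor sets and eight isolated points.

The two families meet in the braided Thompson's group $BV$ of Brin \cite{Brin} and Dehornoy \cite{Deh}, and in its pure subgroup $BF=PBV\rtimes F$, introduced in \cite{BBCS}. Here $PBV$ is the limit of the groups $P_n$ under the maps that double a strand. Burillo and Gonz\'alez-Meneses \cite{BGM} proved that $BF$ is bi-orderable, by checking that these maps preserve the orders of \cite{KR}. Ishida \cite{Ish} carried their argument over to the pure cloning systems of Witzel and Zaremsky \cite{WZ}, taking the existence of such compatible orders as a hypothesis, and Perego and Tarocchi \cite{PT} obtained bi-orders on pure braided versions of other groups of fractions. These are all existence results.

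Our main result, Theorem~\ref{T:main}, describes every bi-order of $BF$. It lists, without repetitions, all the ways in which a compatible sequence of bi-orders of the groups $P_n$ extends to $BF$. Besides lexicographic orders like that of \cite{BGM}, the list contains orders in which braids and slopes are interleaved along the interval. The theorem holds for every group $K\rtimes F$ in which each element of $K$ commutes with the stabilizer of some finite set of dyadic points, and for $K=1$ it is the theorem of Navas and Rivas. In the same generality we show that compatible orders always exist if $K$ is bi-orderable (Theorem~\ref{T:ramsey}). This removes Ishida's hypothesis whenever cloning is associative, and it tells which quotients of $BF$ are bi-orderable.

One would like to go further and list the compatible sequences themselves, as explicitly as the orders in \cite{NR}. We prove that this cannot be done effectively. Although $BF$ has a bi-order which is decidable in polynomial time (Corollary~\ref{C:poly}), there is a finite system of inequalities between pure braids which holds in some bi-order of $BF$, but in no computable one (Theorem~\ref{T:wild}). So no algorithm can tell which finite systems of inequalities have a solution. We do not determine the homeomorphism type of the space of bi-orders of $BF$: whether it has isolated points is left open.

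Section 1 introduces the groups. Section 2 deals with the existence of orders and constructs the examples we need. The main theorem is proved in Section 3, and the non-computability result in Section 4.

\section{The braided Thompson's groups}

We let $F$ act on $[0,1]$ on the left, and write $D$ for the set of dyadic rationals in $(0,1)$. Recall from \cite{CFP} that $F$ acts transitively on the $n$-element subsets of $D$ for every $n$, and that $F'$ consists of the elements which are the identity near $0$ and near $1$. For a finite set $S\subset D$, let $\Fix(S)$ be its pointwise stabilizer in $F$. The only points fixed by $\Fix(S)$ are those of $S\cup\{0,1\}$.

We identify the leaves of a binary tree with the intervals of the corresponding subdivision of $[0,1]$, and call the points of $D$ which separate them the \emph{breakpoints} of the tree. Let $\kappa_i:P_n\to P_{n+1}$ be the homomorphism which doubles the $i$-th strand. An element of $BF$ is a triple $(T_-,p,T_+)$, with $p\in P_n$ and $T_\pm$ trees with $n$ leaves, up to adding a caret to the $i$-th leaf of both trees and replacing $p$ by $\kappa_i(p)$. The product is
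$$
(T_1,p,T_2)(T_2,q,T_3)=(T_1,pq,T_3).
$$
The triples $(T_-,1,T_+)$ form a copy of $F$, such a triple sending the leaves of $T_+$ to those of $T_-$. The triples $(T,p,T)$ form the normal subgroup $PBV$, and $BF=PBV\rtimes F$. The group $BF$ is finitely presented \cite{BBCS}.

The same construction applies to a \emph{pure cloning system} \cite{WZ}. For our purposes, this is a sequence of groups $G_n$ with injective homomorphisms $\kappa_i:G_n\to G_{n+1}$, $1\le i\le n$, such that $\kappa_i\kappa_j=\kappa_{j+1}\kappa_i$ for $i<j$. It yields a group $\mathcal T(G_*)=K\rtimes F$, where $K$ is a directed union of copies of the groups $G_n$. We call the system \emph{associative} if the above relation also holds for $i=j$, as it does for pure braids. In that case the result of repeated cloning depends only on the number of pieces into which each leaf is divided.

Now let $G=K\rtimes F$ be any semidirect product. A finite set $S\subset D$ is a \emph{support} of $k\in K$ if $k$ commutes with $\Fix(S)$. We say that $G$ is \emph{smooth} if every element of $K$ has a support.

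\begin{prop}\label{P:smooth}
If $(G_n)$ is an associative pure cloning system, then $\mathcal T(G_*)$ is smooth. In particular, $BF$ is smooth.
\end{prop}

\begin{proof}
Let $k=(T,p,T)$, let $S$ be the set of breakpoints of $T$, and let $f\in\Fix(S)$. Write $f=(T_2,1,T_1)$ with $T_1$ and $T_2$ refining $T$. Each leaf of $T$ is divided into the same number of pieces by $T_1$ and by $T_2$. So $k=(T_1,p',T_1)=(T_2,p',T_2)$ with the same $p'$, and $fkf^{-1}=k$.
\end{proof}

\section{Orderings}

\subsection{Basic notions}

A bi-order on a group is determined by its positive cone. This is a conjugation invariant subsemigroup which omits $1$ and contains exactly one of $g$ and $g^{-1}$ for each $g\ne1$. The cones form a closed subset of the power set of the group, so the space of bi-orders is compact. It also follows from compactness that a directed union of bi-orderable groups is bi-orderable.

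We write $|g|=\max(g,g^{-1})$. A subgroup $C$ is \emph{convex} if $|g|\le c\in C$ implies $g\in C$. The \emph{hull} of a subgroup $H$ is the set of all $g$ such that $|g|\le h$ for some $h\in H$, and it is the smallest convex subgroup containing $H$. The quotient by a convex normal subgroup inherits a bi-order.

If $G=K\rtimes F$, a bi-order on $K$ is \emph{invariant} if it is preserved under conjugation by $G$. An invariant bi-order on $K$ and a bi-order on $F$ combine lexicographically into a bi-order on $G$. Since $(T,p,T)$ and $(T',p,T')$ are conjugate under $F$, an invariant bi-order on $PBV$ is the same thing as a \emph{compatible sequence}, that is, a sequence of bi-orders on the groups $P_n$ preserved by all the maps $\kappa_i$.

\begin{thm}[Dlab \cite{Dlab}; see also \cite{NR}]\label{T:dlab}
The group $F'$ has exactly four bi-orders. In one of them, an element is positive if its first slope different from $1$ is greater than $1$. Another one is defined in the same way using the last slope different from $1$. The remaining two are their opposites.
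\end{thm}

A bi-order on $K\rtimes F$ is \emph{of left type} or \emph{of right type} according to whether its restriction to $F'$ uses the first or the last slope. The reflection $x\mapsto 1-x$ induces an automorphism of $F$ which exchanges the two cases, and twisting the action on $K$ by it preserves smoothness. So it will be enough to describe the orders of left type.

\subsection{Existence of invariant bi-orders}

The following use of Ramsey's theorem is the one by which Pestov \cite{Pes} proved that the group of order automorphisms of $\mathbb Q$ is extremely amenable.

\begin{thm}\label{T:ramsey}
A smooth group $K\rtimes F$ is bi-orderable if and only if $K$ is bi-orderable.
\end{thm}

\begin{proof}
Let $P$ be the positive cone of a bi-order on $K$. We have to find an invariant one. By compactness it suffices, given $k_1,\dots,k_r\in K$ and $f_1,\dots,f_r\in F$, to find a bi-order in which $k_i$ and $f_ik_if_i^{-1}$ have the same sign for each $i$.

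Let $S$ be a common support of the $k_i$, with $n$ elements. Given an $n$-element set $S'\subset D$, choose $f\in F$ with $f(S)=S'$. The elements $fk_if^{-1}$ depend only on $S'$, and we color $S'$ with the list of their signs with respect to $P$. By Ramsey's theorem there is an infinite set $H\subset D$ all of whose $n$-element subsets have the same color. Choose $h\in F$ sending $S\cup f_1(S)\cup\dots\cup f_r(S)$ into $H$. Then $h(S)$ and $hf_i(S)$ have the same color, so the cone $h^{-1}Ph$ is as required.
\end{proof}

\begin{cor}\label{C:cloning}
\begin{enumerate}
\item If $(G_n)$ is an associative pure cloning system, then $\mathcal T(G_*)$ is bi-orderable if and only if every $G_n$ is.
\item If $N\le PBV$ is normal in $BF$, then $BF/N$ is bi-orderable if and only if the image of $P_n$ in it is bi-orderable for every $n$.
\end{enumerate}
\end{cor}

\begin{proof}
Both groups are smooth, and in both cases $K$ is a directed union of copies of the groups in question.
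\end{proof}

All the other quotients of $BF$ are abelian, since a normal subgroup not contained in $PBV$ contains the commutator subgroup \cite{Zar}.

Associativity cannot be dropped from (1). Take $G_n=\Z^n$, and let $\kappa_i$ replace the $i$-th entry $a$ by the two entries $-a,-a$. Let $e_I\in K$ be the basis vector at a leaf $I\subset(0,1)$, and let $I_0$ and $I_1$ be the halves of $I$. Then $e_I$, $e_{I_0}$ and $e_{I_1}$ are nontrivial and conjugate, and their product is trivial. So $\mathcal T(G_*)$ is not bi-orderable.

\subsection{Explicit bi-orders on $PBV$}\label{S:explicit}

For braids, compatibility can also be achieved constructively. Given $p\in P_n$ and $I\subset\{1,\dots,n\}$, let $p|_I\in P_{|I|}$ be the braid formed by the strands in $I$. If $p\ne1$, let $I(p)$ be the set of least weight $\sum_{i\in I}2^i$ among those with $p|_I\neq1$.

\begin{prop}\label{P:deletion}
Choose an arbitrary bi-order on each $P_m$. Declare $p\ne 1$ to be positive in a new order if $p|_{I(p)}$ is positive in the chosen one. The new orders form a compatible sequence.
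\end{prop}

\begin{proof}
The new order on $P_n$ is a bi-order, since it is induced by the embedding $p\mapsto(p|_I)_I$ into a lexicographically ordered finite product. Let $p'=\kappa_i(p)$, and suppose that $i+1\in I$ and $p'|_I\ne1$. If $i\notin I$, replacing $i+1$ by $i$ does not change the braid. If $i\in I$, then $p'|_I$ is obtained from $p'|_{I\setminus\{i+1\}}$ by doubling a strand, so the latter braid is nontrivial. In both cases the weight drops, and therefore $i+1\notin I(p')$. Deleting the strand $i+1$ of $p'$ gives $p$, and renumbering the other strands preserves the order of the weights. Hence $p'|_{I(p')}=p|_{I(p)}$.
\end{proof}

\begin{cor}\label{C:poly}
There is a bi-order on $BF$ for which the sign of a word in a fixed finite generating set can be computed in polynomial time.
\end{cor}

\begin{proof}
The Lawrence--Krammer representation of the braid group $B_n$ is faithful \cite{Big,Kra}. It is given in \cite{Kra} by explicit matrices of size $\binom n2$ over $\Z[q^{\pm1},t^{\pm1}]$, and at $q=t=1$ it becomes the permutation representation on pairs of strands. So the matrix of a pure braid $p$ expands as
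$$
A(p)=I+\sum_{i+j>0}A_{ij}(q-1)^i(t-1)^j ,
$$
with integer matrices $A_{ij}$. As in the Magnus ordering, list the monomials by degree and then lexicographically, and give $p$ the sign of the first nonzero entry of the first nonzero $A_{ij}$. This is a bi-order on $P_n$, because terms of lowest degree are unchanged by conjugation and add under multiplication.

The entries of $A(p)-I$ are Laurent polynomials in two variables, whose degrees and coefficient lengths are polynomially bounded in terms of $n$ and the word length of $p$. Multiplying them by a common monomial in $q$ and $t$ clears denominators without changing the terms of lowest degree in $q-1$ and $t-1$. So we can decide whether $p=1$, and find its sign, in time polynomial in $n$ and the length of $p$.

Apply Proposition~\ref{P:deletion} to these orders, and combine the result with the order of $F$ given by the first slope. A word of length $m$ in $BF$ is converted in polynomial time into a triple $(T_-,p,T_+)$ with $n=O(m)$ leaves, where $p$ is a product of $m$ braids with $O(n^2)$ crossings each. If $T_-\neq T_+$, the sign is read from the trees. Otherwise, if $p\neq1$, we find $p|_{I(p)}$ by going through the strands from right to left, deleting each one if what remains is nontrivial.
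\end{proof}

Our second construction builds an arbitrary two-generator bi-ordered group into $PBV$. Let $\Phi\le P_3$ be the kernel of the map which deletes the middle strand. It is free on the standard generators $A_{1,2}$ and $A_{2,3}$, and $P_3$ is the direct product of $\Phi$ and its center. Given $k\in PBV$ and $x\in D$, write $k=(T,p,T)$ so that $x$ is the left endpoint of a leaf of $T$ other than the last one. Define:
\begin{itemize}
\item $\omega(k)$, the linking number of the first and last strands of $p$;
\item $\eta_x(k)$, the linking number of the two strands whose leaves meet at $x$;
\item $\rho_x(k)\in P_3$, the braid formed by the first strand, the strand whose leaf starts at $x$, and the last strand.
\end{itemize}
These are well-defined homomorphisms. For $f\in F$ we have $\omega(fkf^{-1})=\omega(k)$, $\eta_{f(x)}(fkf^{-1})=\eta_x(k)$ and $\rho_{f(x)}(fkf^{-1})=\rho_x(k)$. If $(T,p,T)$ is any representative of $k$, then $\eta_x(k)=0$ unless $x$ is a breakpoint of $T$. If moreover $\omega(k)=0$, then $x\mapsto\rho_x(k)$ takes values in $\Phi$, is constant on $D\cap[a,b)$ for each leaf $[a,b]$, and is trivial for the first leaf.

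Let $\theta:\Phi\to E$ be a homomorphism onto a bi-ordered group. Give $k\neq1$ the sign of the first of the following which is available:
\begin{enumerate}
\item $\omega(k)$, if it is not zero;
\item $\theta\rho_x(k)$, for the least $x$ at which this is nontrivial;
\item $\eta_x(k)$, for the least $x$ at which this is not zero;
\item $k$ itself, in a fixed invariant bi-order of $PBV$.
\end{enumerate}
Each step is a lexicographic comparison of homomorphisms on the kernel of the previous steps. Each is invariant under $F$ by the formulas above, and under $PBV$ because $P_3$ acts on $\Phi$ by inner automorphisms. We obtain an invariant bi-order on $PBV$, which we denote by $\prec_\theta$.

\section{The main theorem}

In this section $G=K\rtimes F$ is a smooth group, acting on $[0,1]$ through $F$. For $g\in G$, let $\ell(g)$ be the largest $x$ such that $g$ fixes $[0,x]$ pointwise. It lies in $D\cup\{0,1\}$. For real $0\le x<1$, consider the subgroups
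\begin{align*}
F(x)&=\{f\in F';\ \ell(f)>x\},\\
E_x&=\{kf;\ k\in K\text{ has a support in }(x,1),\ f\in F,\ \ell(f)>x\}.
\end{align*}
Thus $F(0)=F'$, and $E_0$ consists of all the elements with slope $1$ at $0$. We have $E_x=\bigcup_{y>x}E_y$ and $fE_xf^{-1}=E_{f(x)}$ for $f\in F$, and the same holds for the groups $F(x)$.

By a \emph{filtration} we mean a family $(H_x)_{0\le x<1}$ of subgroups of $G$ such that
$$
H_x=\bigcup_{y>x}H_y\qquad\text{and}\qquad gH_xg^{-1}=H_{g(x)}\quad\text{for all }g\in G.
$$
We put $H_{x-}=\bigcap_{y<x}H_y$ for $0<x\le1$. The \emph{level} of $h\in H_0$ is
$$
\lambda(h)=\sup\{x;\ h\in H_x\}\in(0,1].
$$
Then $h\in H_x$ if and only if $\lambda(h)>x$, and $h\in H_{x-}$ if and only if $\lambda(h)\ge x$. We have $\lambda(ghg^{-1})=g(\lambda(h))$, and the level of a product of two elements of different levels is the smaller of the two.

\begin{lem}\label{L:level}
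In any filtration, the elements of $H_0\cap K$ have their levels in $D\cup\{1\}$, and $H_0\cap E_x\le H_x$.
\end{lem}

\begin{proof}
The level of $h$ is fixed by the centralizer of $h$. If $h\in K$ has support $S$, this gives $\lambda(h)\in S\cup\{1\}$. If $h\in E_x$, there is $y\in D$ with $y>x$ such that $h$ commutes with all the elements of $F$ which are the identity on $[y,1]$. These have no common fixed point in $(0,y)$, so $\lambda(h)\ge y$.
\end{proof}

Fix an invariant bi-order $\prec$ on $K$. We say that a filtration $(L_x)$ is \emph{adapted} to $\prec$ if each $L_x$ is a convex subgroup of $K$ containing $[K,F(x)]$. There are very few of these. Let $K_x$ be the hull of $[K,F(x)]$ in $K$.

\begin{lem}\label{L:adapted}
The adapted filtrations are the family $(K_x)$ and the constant families $L_x=L$, where $L$ is a convex subgroup of $K$ which is normal in $G$ and contains $K_0$.
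\end{lem}

\begin{proof}
The subgroups $[K,F(x)]$ are normal in $K$, so they form a filtration. As $\prec$ is invariant, so do their hulls. Hence all the families in the statement are adapted.

Let $(L_x)$ be adapted and not constant. Clearly $K_x\le L_x$. Some element has level less than $1$, so by Lemma~\ref{L:level} and conjugation every point of $D$ is a level. Given $k\in L_x$, choose $y\in D$ with $x<y<\lambda(k)$, an element $k'$ of level $y$, and $f\in F(x)$ with $f(y)\ne y$. The commutator $[k',f]$ has level $\min(y,f(y))\le y$. It therefore lies outside the convex subgroup $L_y$, which contains $k$. So $|k|\prec|[k',f]|$, and $k\in K_x$.
\end{proof}

Given an adapted filtration, we call a normal subgroup $M$ of $G$ \emph{admissible} if
$$
F'\le M\le E_0,\qquad M\cap K=L_0,\qquad [K,M\cap E_x]\le L_x\quad\text{for all }x.
$$
The last condition is automatic if the filtration is constant. The subgroup $L_0F'$ is always admissible, since its intersection with $E_x$ lies in $L_xF(x)$ by Lemma~\ref{L:level}. In any admissible $M$, the elements with slope $1$ at $1$ form the subgroup $L_0F'$, so $M/L_0F'$ is trivial or infinite cyclic.

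\begin{lem}\label{L:jumps}
Let $(L_x)$ be adapted, let $M$ be admissible, and put $C_x=L_x(M\cap E_x)$.
\begin{enumerate}
\item $(C_x)$ is a filtration with $C_0=M$ and $C_x\cap K=L_x$. The level of an element $f\in F'$ is $\ell(f)$.
\item Every $g\in M$ with $\ell(g)>x$ lies in $L_0(M\cap E_x)$.
\item All levels lie in $D\cup\{1\}$, and $C_{1-}=L_{1-}$.
\item For $x\in D$ we have
$$
C_{x-}/C_x=(L_{x-}/L_x)\times\Z,
$$
where $1\in\Z$ is the class of any $t\in F'$ with $\ell(t)=x$ and slope $2$ to the right of $x$. The stabilizer of $x$ in $G$ fixes this class.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The group $E_x$ fixes $x$, so it normalizes $L_x$, and $C_x$ is a subgroup. It is normalized by $K$ because $[K,M\cap E_x]\le L_x$. The equalities $fC_xf^{-1}=C_{f(x)}$ for $f\in F$, $C_x=\bigcup_{y>x}C_y$ and $C_0=M$ are clear. Next, $C_x\cap K=L_x(L_0\cap E_x)=L_x$ by Lemma~\ref{L:level}. Finally, $F(x)\le M\cap E_x$ and $\ell>x$ on $C_x$, so $C_x\cap F'=F(x)$.

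(2) Since $g\in E_y$ for some $y>0$, some conjugate $h$ of $g$ under $F$ lies in $M\cap E_x$. As $g$ and $h$ have the same slope at $1$, the image $f$ of $gh^{-1}$ in $F$ lies in $F(x)\le M\cap E_x$. So $g=kfh$ with $k\in K\cap M=L_0$.

(3) If $g\in C_{x-}$ then $\ell(g)\ge x$. For $x=1$ this says that $g\in K$, so $C_{1-}=L_{1-}$. For $x<1$, parts (1) and (2) give
\begin{equation}\label{E:jump}
g\in C_{x-}\ \text{ and }\ \ell(g)>x\quad\Longrightarrow\quad g\in L_{x-}C_x .
\end{equation}
If $x$ is not dyadic, then $\ell(g)>x$ holds automatically, and $L_{x-}=L_x$ by Lemma~\ref{L:level}. So $C_{x-}=C_x$, and $x$ is not a level.

(4) The group $C_{x-}$ fixes $x$, so it normalizes $C_x$, and it contains $t$. Any $g\in C_{x-}$ can be multiplied by a power of $t$ so as to make $\ell(g)>x$. By (\ref{E:jump}), the quotient is generated by $L_{x-}$ and $t$.

Two choices of $t$ differ by an element of $F(x)\le C_x$. So the class of $t$ is well defined, and it is fixed by $\Fix(\{x\})$. Given $k\in K$, we may choose $t$ to be the identity outside such a short interval $[x,y]$ that it fixes a support of $k$. Hence $k$ fixes the class of $t$ too. Finally, if $kt^n\in C_x$ with $k\in K$, then $\ell(t^n)>x$, so $n=0$ and $k\in L_x$.
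\end{proof}

Write $B=L_{\frac12-}/L_{\frac12}$. The stabilizer $G_{1/2}$ of $\frac12$ in $G$ acts on $B\times\Z$, by conjugation on $B$ and trivially on $\Z$. The order $\prec$ induces bi-orders on $B$ and on the subgroup $K/L_0$ of $G/M$.

\begin{thm}\label{T:main}
Let $G=K\rtimes F$ be a smooth group, for instance $BF=PBV\rtimes F$. The bi-orders of left type on $G$ correspond bijectively to the following choices:
\begin{enumerate}
\item[(a)] an invariant bi-order $\prec$ on $K$;
\item[(b)] one of the filtrations $(L_x)$ of Lemma~\ref{L:adapted}, and an admissible subgroup $M$;
\item[(c)] a bi-order on $G/M$ extending that of $K/L_0$;
\item[(d)] a $G_{1/2}$-invariant bi-order on $B\times\Z$ extending that of $B$.
\end{enumerate}
The corresponding order extends $\prec$, and is given as follows, with levels taken in the filtration $C_x=L_x(M\cap E_x)$. If $g\notin M$, its sign is given by {\rm(c)}. If $g\in M$ has level $x\in D$, its sign is that of $fgf^{-1}C_{1/2}$ in {\rm(d)}, for any $f\in F$ with $f(x)=\frac12$. If $g$ has level $1$, then $g\in K$ and its sign is given by {\rm(a)}.

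The remaining bi-orders of $G$ are obtained in the same way, reading the interval from right to left.
\end{thm}

\begin{proof}
Suppose first that the data are given. By Lemma~\ref{L:jumps}, the rule assigns a sign to each $g\neq1$, and the opposite sign to $g^{-1}$. By the invariance in (d), this sign does not depend on $f$, and it is unchanged when $g$ is conjugated in $G$.

Let $g$ and $h$ be positive. If one of them lies outside $M$, then $gh$ is positive by (c). If both lie in $M$ and have level $1$, then $gh$ is positive by (a). Otherwise let $x<1$ be the smaller of their levels. In $C_{x-}/C_x$, one of the two classes is positive and the other one is positive or trivial, so $gh$ is positive. Thus the rule defines a bi-order, in which all the $C_x$ and $C_{x-}$ are convex.

This order extends $\prec$, by the conditions in (c) and (d) and the invariance of $\prec$. It is of left type, since a nontrivial $f\in F'$ has level $\ell(f)$ and its class in $\Z$ is the logarithm of its first slope different from $1$. Moreover, $F(x)$ has elements of level arbitrarily close to $x$, so its hull is $C_x$. Hence the order determines $M=C_0$ and $L_x=C_x\cap K$, and then also the orders in (a), (c) and (d). Different data therefore give different orders.

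Conversely, let $<$ be a bi-order of left type on $G$. Let $\prec$ be its restriction to $K$, and let $H_x$ be the hull of $F(x)$ in $G$. If $f,f'\in F'$ and $\ell(f)<\ell(f')$, then $|f'|<|f|$ by Theorem~\ref{T:dlab}. So the subgroups $H_x$ are strictly decreasing.

We claim that they form a filtration. The only point which is not clear is that each $k\in K$ normalizes $H_x$. Choose $y\in D$, $y>x$, such that $(x,y)$ misses a support of $k$. The elements of $F(x)$ which are the identity on $[y,1]$ commute with $k$. They form a subgroup on which $\ell$ takes values arbitrarily close to $x$, and whose hull is therefore $H_x$. Since conjugation by $k$ preserves the order and fixes this subgroup, it preserves $H_x$. This proves the claim.

If $g\in H_x$, then $g\in H_{x'}$ for some $x'>x$. For every $y\le x'$ we get $H_{g(y)}=gH_yg^{-1}=H_y$, and so $g(y)=y$. Thus $\ell>x$ on $H_x$.

Put $M=H_0$ and $L_x=H_x\cap K$. Then $M$ is normal, $F'\le M\le E_0$, and $[K,H_x]\le L_x$. Now $H_x$ contains $F(x)$, and it contains $M\cap E_x$ by Lemma~\ref{L:level}. So $(L_x)$ is adapted, $M$ is admissible, and $C_x\le H_x$. On the other hand, by Lemma~\ref{L:jumps}(2) each $g\in H_x$ has the form $kh$ with $k\in K$ and $h\in M\cap E_x$, and then $k\in H_x\cap K=L_x$. Hence $H_x=C_x$.

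It follows that all the $C_x$ and $C_{x-}$ are convex. So $<$ induces orders as in (c) and (d) on $G/M$ and on $C_{\frac12-}/C_{\frac12}=B\times\Z$, and it is obtained from them and from $\prec$ by the stated rule. The last assertion follows from Theorem~\ref{T:dlab} and the symmetry noted after it.
\end{proof}

For $BF$, the choice (a) is a compatible sequence of bi-orders on the pure braid groups. The choice (c) is an order on a free abelian group of rank at most four, because $M$ contains the commutator subgroup and $BF$ has abelianization $\Z^4$ \cite{Zar}. According to the choice (b), there are two kinds of orders.

If the filtration is constant, equal to $L$, then $B$ is trivial and (d) is just a sign. The order is lexicographic along $L\le M\le G$, and the subgroup $M/L$ of $F$ is ordered by the first slope. The order of \cite{BGM} is of this kind, with $L=PBV$. If $K=1$, then (c) forces $M=F'$ or $M=E_0$, so that $G/M$ is $\Z^2$ or $\Z$. Counting both types, these give the four Cantor sets and the eight further orders of \cite{NR}.

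If the filtration is not constant, then both $K$ and $F'$ have elements of every dyadic level, and $K$ is not convex. This does occur in $BF$. Take the order $\prec_\theta$ of Section~\ref{S:explicit}, with $E\neq1$, and let $L_x$ consist of those $k\in\ker\omega$ such that $\theta\rho_y(k)=1$ for all $y\in D$ with $y\le x$. This is an adapted filtration. The map $\theta\rho_{1/2}$ identifies $B$ with $E$, and $G_{1/2}$ acts on it by inner automorphisms. So $B$ can be any two-generator bi-ordered group $E$, and every bi-order of $E\times\Z$ extending that of $E$ then appears in (d).

\section{Non-computable bi-orders}

We finish by showing that the choice (a) admits no effective description for $BF$. Fix two disjoint recursively enumerable sets $U,W$ of positive integers which cannot be separated by a recursive set. Such sets were used to rule out computable orders by Darbinyan \cite{Dar}, and the idea of transferring undecidability from a left-orderable group to a bi-orderable one is due to Bludov and Glass \cite{BG12}. We need three known results.

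\begin{enumerate}
\item[(i)] Every finitely generated, recursively presented, left-orderable group embeds in a finitely presented left-orderable group \cite{BG09}.
\item[(ii)] Every finitely presented group is the quotient, by a finitely generated normal subgroup, of a finitely presented group which virtually embeds in a right-angled Artin group \cite{HW}. Right-angled Artin groups are bi-orderable \cite{DT}.
\item[(iii)] Every countable bi-orderable group embeds in a two-generator bi-orderable group \cite{Neu}.
\end{enumerate}

\begin{lem}\label{L:words}
There exist a finite set $R\subset\Phi$, an element $v\in\Phi$, a computable sequence $w_n\in\Phi$, and a homomorphism $\theta$ from $\Phi$ onto a bi-ordered group, such that $\theta(R)=\{1\}$, $\theta(v)>1$, and modulo the normal closure of $R$ one has $w_n\equiv v$ for $n\in U$ and $w_n\equiv v^{-1}$ for $n\in W$.
\end{lem}

\begin{proof}
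In the free group on $s$ and $t$, put $t_n=s^nts^{-n}$. Let $H$ be the subgroup generated by the elements $t_nt^{-1}$ for $n\in U$ and $t_n$ for $n\in W$. The $t_n$, $n\ge0$, freely generate a subgroup. Its homomorphism to $\Z$ which sends $t_n$ to $1$ for $n\in U\cup\{0\}$, and to $0$ otherwise, shows that $t\notin H$. The HNN extension
$$
Q_0=\langle s,t,z\mid [z,h]=1\ \ (h\in H)\rangle
$$
is recursively presented. The kernel of its retraction onto $\langle s,t\rangle$ acts freely on the Bass--Serre tree, so $Q_0$ is free-by-free, and hence left-orderable. Put $a_n=t_n^{-1}zt_nz^{-1}$. Then $a_0\ne1$ by Britton's lemma, $a_n=a_0$ for $n\in U$, and $a_n=1$ for $n\in W$.

By (i), embed $Q_0$ in a finitely presented left-orderable group $Q$. By (ii), there is a finitely presented group $\Gamma$ mapping onto $Q$ with finitely generated kernel, and having a bi-orderable normal subgroup $\Gamma_0$ of finite index $d$. The kernel $N$ of $\Gamma_0\to Q$ is finitely generated. Lifts of $s$, $t$ and $z$ to $\Gamma$ determine lifts of the $a_n$, whose $d$-th powers form a computable sequence $b_n\in\Gamma_0$.

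In the finitely presented group
$$
\Delta=\langle\Gamma_0,y\mid[y,g]=1\ \ (g\in N)\rangle
$$
put $u_n=b_nyb_n^{-1}y^{-1}$, $v=u_0$ and $w_n=u_n^2v^{-1}$. For $n\in U$ we have $b_n\in b_0N$, so $w_n=v$. For $n\in W$ we have $b_n\in N$, so $w_n=v^{-1}$.

Order the group ring $\Z[Q]$ by leading coefficients, with respect to a left order of $Q$. Left multiplication by $\Gamma_0$ preserves this order, so $\Z[Q]\rtimes\Gamma_0$ is bi-orderable. Map $\Delta$ to this group by sending $y$ to the unit of $\Z[Q]$. The image of $v$ is $a_0^d-1\in\Z[Q]$, which is not zero since $Q$ is torsion-free. By (iii) we obtain a homomorphism from $\Delta$ to a two-generator bi-ordered group $E$ which does not kill $v$. Reversing the order if necessary, the image of $v$ is positive.

Finally, take a surjection $\theta:\Phi\to E$, and lift to $\Phi$ the image in $E$ of each generator of $\Delta$. Substituting these lifts into the relators of $\Delta$ and into the words $v$ and $w_n$ gives the required elements.
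\end{proof}

\begin{thm}\label{T:wild}
There is a finite subset of $PBV$ which is positive for some bi-order of $BF$, but for no computable one. Consequently, no algorithm decides whether a given finite subset of $BF$ is positive for some bi-order.
\end{thm}

\begin{proof}
Fix a tree $T$ with five leaves, and let $J$ be its third leaf, with midpoint $m$. Define a homomorphism $\iota:\Phi\to PBV$ by
$$
\iota(A_{1,2})=(T,A_{1,3},T),\qquad \iota(A_{2,3})=(T,A_{3,5},T).
$$
Then $\omega$ and all the $\eta_x$ vanish on $\iota(\Phi)$. Moreover, $\rho_x\iota$ is the identity of $\Phi$ if $x$ lies in $J$ and is not its right endpoint, and it is trivial otherwise.

Let $c\in PBV$ be obtained by splitting $J$ at $m$ and giving the two new strands a positive full twist. Then $\eta_m(c)=1$, while $\omega$, the other $\eta_x$ and all the $\rho_x$ are trivial on $c$. Choose $f\in F$ which is the identity outside $J$ and satisfies $f(m)<m$. Both $c$ and $f$ commute with $\iota(\Phi)$: the twist slides along the doubled strand, and $f$ fixes the breakpoints of $T$.

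With the notation of Lemma~\ref{L:words}, let
$$
\Sigma=\{c,\ \ fcf^{-1}c^{-2},\ \ \iota(v)c^{-1}\}\ \cup\ \{c\,\iota(r)^{\pm1};\ r\in R\}.
$$
This set is positive for $\prec_\theta$. Indeed, the sign of $\iota(v)c^{-1}$ is decided at step (2) of the definition, and the other signs at step (3). The order $\prec_\theta$ extends to $BF$.

Now let $<$ be any bi-order of $BF$ for which $\Sigma$ is positive, and let $C$ be the hull of $\langle c\rangle$. It contains $\iota(R)$, and it is normalized by $\iota(\Phi)$ because $\iota(\Phi)$ commutes with $c$. So $C$ contains the image under $\iota$ of the normal closure of $R$. On the other hand, $fcf^{-1}>c^2$ gives by induction
$$
\iota(v)=f^j\iota(v)f^{-j}>f^jcf^{-j}>c^{2^j}\qquad(j\ge1),
$$
so $\iota(v)$ is greater than every element of $C$. Hence $\iota(w_n)>1$ for $n\in U$, and $\iota(w_n)<1$ for $n\in W$. The set $\{n;\ \iota(w_n)>1\}$ separates $U$ from $W$, so $<$ is not computable.

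Suppose, finally, that there were an algorithm as in the statement. The word problem of $BF$ is solvable, so we could run through the nontrivial elements $g$, each time adding $g$ or $g^{-1}$ to $\Sigma$ so that the set remains positive for some bi-order. The result would be a computable positive cone containing $\Sigma$, which is impossible.
\end{proof}

In the terminology of \cite{BCM}, the Bi-Order Extension Problem for $BF$ is undecidable.

\end{document}
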